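\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\wh}{\widehat}

\title{\bf The arithmetic removal lemma for long equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of $\log(1/\delta)$ in Green's removal lemma for the equation $x_1+\dots+x_k=0$ over arbitrary finite abelian groups, provided that $k$ exceeds a fixed power of $\log(1/\eps)$. As a consequence, for $(\log N)^{61}\le k\le N$ the largest $k$-coloured sum-free set in $\Z/N\Z$ has size $N\exp(-\Theta(\sqrt{\log k\,\log N}))$. In these ranges Behrend's construction is therefore optimal up to the constant in the exponent.
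\end{abstract}

\section{Introduction}

The arithmetic removal lemma of Green \cite{Green} states that for every $k\ge3$ and $\eps>0$ there is $\delta>0$ with the following property. If $A_1,\dots,A_k$ are subsets of an abelian group $G$ of order $N$, and the equation
\begin{equation}\label{eq}
x_1+\dots+x_k=0,\qquad x_j\in A_j,
\end{equation}
has fewer than $\delta N^{k-1}$ solutions, then all solutions can be destroyed by deleting at most $\eps N$ elements from each set. Let $\delta(\eps,k)$ be the largest such $\delta$. It is a well-known problem to estimate this function. Green's proof bounds $1/\delta$ by a tower of height polynomial in $1/\eps$. Kr\'al', Serra and Vena \cite{KSV} derived the lemma from graph removal, and the work of Fox \cite{Fox} lowers the height to $O_k(\log(1/\eps))$. We know of no better published bound for general groups, or for cyclic ones. In $\F_p^n$ with $p$ fixed, Fox and Lov\'asz \cite{FL} and Fox, Lov\'asz and Sauermann \cite{FLS} obtained polynomial bounds from the polynomial method.

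The obstructions to removal are the \emph{$k$-coloured sum-free sets}. These are families of tuples $(x_{1,i},\dots,x_{k,i})\in G^k$, $1\le i\le m$, such that
\[
x_{1,i_1}+\dots+x_{k,i_k}=0\quad\Longleftrightarrow\quad i_1=\dots=i_k.
\]
The number $m$ is the size of the family. Such sets are well understood in $\F_p^n$, see \cite{BCC,LS}. In $\Z/N\Z$ the construction of Behrend \cite{Behrend} gives examples of size $N\exp(-O(\sqrt{\log k\,\log N}))$. Upper bounds of a similar shape are known for a single set avoiding an invariant equation, see for instance \cite{KM,Raghavan}. Their proofs restrict all the variables to one Bohr set on which the given set is denser. This step is not available for $k$ unrelated sets.

Our purpose is to solve both problems, up to constants in the exponents, for equations of at least polylogarithmic length.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $0<\eps\le1/4$, $L=\log(2/\eps)$ and $k\ge CL^{60}$. Let $A_1,\dots,A_k$ be subsets of an abelian group $G$ of order $N$. Then there are sets $A_j^\circ\subseteq A_j$ with $|A_j\setminus A_j^\circ|\le\eps N$ such that every element of $A_1^\circ+\dots+A_k^\circ$ has at least
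\[
\exp\Big(-Ck\Big(L+\frac{L^2}{\log k}\Big)\Big)N^{k-1}
\]
representations as $x_1+\dots+x_k$ with $x_j\in A_j$.
\end{theorem}

Behrend's example shows that the exponent has the right order.

\begin{corollary}\label{c:delta}
For $\eps$, $L$ and $k$ as in Theorem \ref{t:main} we have
\[
\log\frac1{\delta(\eps,k)}\asymp k\Big(L+\frac{L^2}{\log k}\Big).
\]
The lower bound holds for all $k\ge3$.
\end{corollary}

Thus, as $\eps\to0$, the bound $\delta\ge\eps^{O(k)}$ holds in all abelian groups precisely when $k$ is at least a fixed power of $1/\eps$.

\begin{corollary}\label{c:sumfree}
Let $N$ be sufficiently large and $(\log N)^{61}\le k\le N$. Every $k$-coloured sum-free set in an abelian group of order $N$ has size at most
\[
N\exp\big(-c\sqrt{\log k\,\log N}\big),
\]
where $c>0$ is absolute. For $\Z/N\Z$ this is sharp apart from the value of $c$.
\end{corollary}

We have not tried to optimize the exponent $60$. Some lower bound on $k$ is essential to our method, and the case of fixed $k$, in particular $k=3$, is not settled here.

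The argument treats each set separately. We show that almost every point $x$ of a dense set is the barycentre of a well spread measure on that set, in coordinates which linearize every character that is nearly constant with respect to the measure. Given a solution of (\ref{eq}) made of such points, we freeze a few of the variables and resample the others from these measures. The significant Fourier terms then all have positive real part, so the relevant sumset contains a Bohr set around the given solution.

Several ingredients have earlier counterparts. The principle that many variables allow density increments by a large factor, and hence bounds of Behrend's shape, is due to Schoen and Shkredov \cite{SS}. Zakharov \cite{Zakharov} passed to lattice coordinates along thin directions, and used central points, in his work on the Erd\H os--Ginzburg--Ziv problem. A density increment for sets in nearly convex position appears in the work of Pham and Zakharov \cite{PZ}. The use of dissociated sets of characters is familiar from Chang \cite{Chang}. The only substantial result that we quote is the flatness theorem.

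Section \ref{s:model} explains the freezing of variables in $\F_p^n$. Section \ref{s:lattice} collects facts on lattice points, and in Section \ref{s:centred} we construct the measures. The theorem and its corollaries are proved in Section \ref{s:proof}. The last section concerns shorter equations.

\section{Notation}

Let $G$ be an abelian group of order $N$, let $\T=\R/\Z$, and let $\wh G$ be the group of homomorphisms $G\to\T$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. For a function $\varphi$ on $G$ put
\[
\wh\varphi(\gamma)=\sum_{s\in G}\varphi(s)e(\gamma(s)).
\]
Convolutions are taken with respect to counting measure, and $\mu_S$ is the uniform probability measure on $S$. If $\varphi$ is a probability measure with $\varphi\le e^D/N$ pointwise, then Parseval's formula gives
\begin{equation}\label{parseval}
\sum_\gamma|\wh\varphi(\gamma)|^2\le e^D.
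\end{equation}
For $\Lambda\subseteq\wh G$ we denote by $\Span\Lambda$ the set of combinations of elements of $\Lambda$ with coefficients in $\{-1,0,1\}$. Logarithms are natural. Implied constants are absolute unless a subscript indicates otherwise.

\section{The finite field model}\label{s:model}

The next statement is weaker than what the polynomial method gives, and it is not used later. Its proof shows the plan of the general argument without any geometry.

\begin{proposition}
A $k$-coloured sum-free set in $\F_p^n$ has size at most $2kp^n\exp(-c_p\min(n,\sqrt k))$.
\end{proposition}

\begin{proof}
Let the size be $\alpha N$, where $N=p^n$, and put $L=\log(2k/\alpha)$. We assume that $k\ge C_pL^2$ with $C_p$ large, and show that $n\ll L$.

Given a set $A$ with $|A|\ge e^{-L}N$, choose an affine subspace $W$ maximizing $|A\cap W|^{3/2}/|W|$ and put $S=A\cap W$. Then $|S|\ge e^{-3L}N$, and no hyperplane of $W$ contains more than $p^{-2/3}|S|$ points of $S$. Hence $|\wh\mu_S(\gamma)|\le1-c'_p$ unless $\gamma$ is constant on $W$. The characters constant on $W$ form a space of dimension at most $5L$.

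Let $A_j$ be the set of $j$-th coordinates of our tuples. Sets $S$ of the above kind cover all but $\alpha N/(2k)$ elements of $A_j$. So there is a tuple $(x_1,\dots,x_k)$ in which every $x_j$ lies in such a set $S_j\subseteq A_j$. Put $\varphi_j=\mu_{S_j-x_j}$. Then $\wh\varphi_j=1$ on a space $U_j$ of dimension at most $5L$, and $|\wh\varphi_j|\le1-c'_p$ elsewhere.

Let $R$ be a large multiple of $L$, depending on $p$, and start with $J=\{1,\dots,k\}$. If a character lies outside $U_j$ for at least one and at most $R$ indices $j\in J$, delete these indices from $J$. This enlarges $\bigcap_{j\in J}U_j$, so it happens at most $5L$ times, and in the end $|J|\ge2$. Now every character either lies in all the $U_j$, $j\in J$, or misses more than $R$ of them. By Fourier inversion and (\ref{parseval}), the convolution of the $\varphi_j$, $j\in J$, has value at least
\[
N^{-1}\big(1-e^{3L}(1-c'_p)^{R-2}\big)\ge 1/(2N)
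\]
at zero. Since the family is sum-free, this value equals $\prod_{j\in J}|S_j|^{-1}\le e^{6L}/N^2$. Therefore $N\le2e^{6L}$.
\end{proof}

In a general group a character can be nearly constant on $S_j$ without being constant. Then $\wh\varphi_j(\gamma)$ has a small nonzero argument, and these arguments may add up. This is what happens in Behrend's example, and it is the reason for centring the measures.

\section{Basic properties of lattice points in convex bodies}\label{s:lattice}

Let $M$ be a finitely generated abelian group of rank $d$, and put $V=M\otimes\R$. We write $\bar m$ for the image of $m\in M$ in $V$, so that $\bar M$ is a lattice. For $X\subseteq V$ let
\[
M(X)=\{m\in M:\bar m\in X\}.
\]
We normalize volume so that a fundamental domain of $\bar M$ has volume equal to the order of the torsion subgroup of $M$. Equivalently, $|M(tX)|\sim t^d\vol X$ as $t\to\infty$ for every convex body $X$. Here a convex body is a compact convex set with nonempty interior.

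The \emph{width} of a linear functional $u$ on a compact set $Q$ is $\max_Qu-\min_Qu$. The \emph{lattice width} of $Q$ is the least width of a nonzero homomorphism $M\to\Z$, extended linearly to $V$. For a convex body $Q$ we denote by $\|\cdot\|_Q$ the norm with unit ball $Q-Q$. We use Khinchine's flatness theorem with the bound of Kannan and Lov\'asz \cite{KL}.

\begin{lemma}\label{l:flat}
There is an absolute constant $C_0\ge1$ such that, for $d\ge1$, every convex body in $V$ which is disjoint from $\bar M$ has lattice width at most $C_0d^2$.
\end{lemma}

\begin{lemma}\label{l:count}
Let $0<\kappa\le1$, and let $Q$ be a convex body of lattice width greater than $C_0d^2/\kappa$. Then:
\begin{enumerate}
\item[(a)] $|M(X)|\le\vol(X+\kappa Q)$ whenever $X$ is a finite union of bounded convex sets;
\item[(b)] $(t-\kappa)^d\vol Q\le|M(z+tQ)|\le(t+\kappa)^d\vol Q$ for all $t\ge\kappa$ and $z\in V$;
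\item[(c)] $M$ is generated by the elements $v$ with $\|\bar v\|_Q\le3\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=0$ the assertions are trivial. Otherwise, by Lemma \ref{l:flat} every translate of $-\kappa Q$ meets $\bar M$. Thus $\bar M+\kappa Q=V$, and $\kappa Q$ contains a measurable fundamental domain $P$.

The set $(\bar M\cap X)+P$ has volume $|M(X)|$. This gives (a) and the upper bound in (b). Every point of $z+(t-\kappa)Q$ has the form $\bar m-p$ with $p\in P$, and then $\bar m\in z+tQ$. This gives the lower bound.

Finally, every point of $V$ is within distance $\kappa$ of $\bar M$. Given $m\in M$, divide the segment from $0$ to $\bar m$ into steps of length at most $\kappa$, and approximate the division points by elements of $M$, beginning with $0$ and ending with $m$. Consecutive differences have norm at most $3\kappa$.
\end{proof}

\begin{lemma}\label{l:slab}
Let $u$ have width $\omega>0$ on a convex body $Q$, and let $I$ be an interval. Then $\vol(Q\cap u^{-1}(I))\le d\,|I|\,\omega^{-1}\vol Q$.
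\end{lemma}

\begin{proof}
Write $\vol Q=\int a(t)\,dt$, where $a(t)$ is the measure of the section $u=t$. The cones over this section with apexes at a minimum point and a maximum point of $u$ have total volume $a(t)\omega/d$. Hence $a(t)\le d\omega^{-1}\vol Q$.
\end{proof}

\section{Centred measures on dense sets}\label{s:centred}

\begin{definition}
A probability measure $\varphi$ on $G$ is \emph{$K$-centred} if
\[
|\arg\wh\varphi(\gamma)|\le K^9\big(1-|\wh\varphi(\gamma)|\big)^{3/2}
\quad\text{whenever}\quad 1-|\wh\varphi(\gamma)|\le K^{-24}.
\]
\end{definition}

What matters is that the exponent $3/2$ is greater than $1$. This section is devoted to the following result.

\begin{theorem}\label{t:centred}
There are absolute constants $C_1,c_1>0$ such that the following holds. Let $L\ge1$ and $C_1L^2\le K\le e^{c_1L}$, and put $D=20L^2/\log K$. Let $A\subseteq G$ satisfy $|A|\ge e^{-L}N$. Then there are sets $T\subseteq S\subseteq A$ with $|T|\ge e^{-D}N$ such that for every $x\in T$ there is a $K$-centred probability measure $\varphi$, supported on $S-x$, with
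\[
K^{-3}\mu_{S-x}\le\varphi\le e^D/N.
\]
\end{theorem}

We take $C_1$ sufficiently large and $c_1$ sufficiently small. In particular $K$ and $L$ are large. Put
\[
\lambda=\frac{\log K}{10L}\le\frac{c_1}{10}.
\]

A \emph{chart} is a pair $(M,S)$, where $M$ is a finitely generated abelian group and $S\subseteq M$ is finite and nonempty, together with a homomorphism $\pi:M\to G$ and an element $g\in G$ such that $s\mapsto g+\pi(s)$ maps $S$ injectively into $A$. Let $d$ be the rank of $M$ and let $Q$ be the convex hull of $\bar S$. The \emph{weight} of the chart is
\[
w(M,S)=\frac{|S|^{1+\lambda}}{K^d\,|M(Q)|}.
\]
We carry out the density increment by choosing a chart of maximal weight.

\begin{lemma}\label{l:slice}
Let $(M,S)$ be a chart, and suppose that a nonzero homomorphism $\ell:M\to\Z$ has width at most $W$ on $Q$. Then some chart has weight at least $K(W+1)^{-\lambda}w(M,S)$.
\end{lemma}

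\begin{proof}
The level sets of $\ell$ divide $S$ into at most $W+1$ nonempty parts $S_i$. Choose $s_i\in S_i$. Then $(\ker\ell,S_i-s_i)$ is a chart of rank $d-1$. Write its weight as $|S_i|^{1+\lambda}/(K^{d-1}n_i)$. Here $n_i$ is at most the number of $m\in M(Q)$ with $\ell(m)=\ell(s_i)$, so $\sum n_i\le|M(Q)|$. By convexity, $\sum|S_i|^{1+\lambda}\ge(W+1)^{-\lambda}|S|^{1+\lambda}$. Hence one of these charts has the required weight.
\end{proof}

The chart $(G,A)$ has weight at least $e^{-L}|A|^\lambda$. Every chart has weight at most $|S|^\lambda K^{-d}$, and $|S|\le|A|$. So every chart which is at least as heavy as $(G,A)$ satisfies
\begin{equation}\label{size}
K^d\le e^L,\qquad |S|\ge|A|\exp(-10L^2/\log K).
\end{equation}
For these charts the integers $d$, $|S|$ and $|M(Q)|$ are bounded, so the maximal weight is attained. \emph{For the rest of the section $(M,S)$ is a chart of maximal weight $w$.}

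By (\ref{size}) we have $d\le L$ and $d+1\le1/\lambda$. Hence $K\ge1000\,C_0(d+1)^2$. If $d\ge1$, then Lemma \ref{l:slice} shows that $Q$ has lattice width at least $K^{1/\lambda}-1\ge K^{99}$. In particular $Q$ is a convex body, since otherwise $\bar S$ would lie in a rational hyperplane. Thus Lemma \ref{l:count} applies to $Q$ with $\kappa=K^{-50}$, and
\begin{equation}\label{volume}
\vol Q\le2|M(Q)|.
\end{equation}
The lemma and (\ref{volume}) also hold when $d=0$.

For $X\subseteq V$ write $\mu(X)=|S\cap M(X)|/|S|$. If $X$ is convex, then comparison with the chart $(M,S\cap M(X))$ gives
\begin{equation}\label{sub}
\mu(X)^{1+\lambda}\le|M(X)|/|M(Q)|.
\end{equation}
Let $\omega(u)$ denote the width of a linear functional $u$ on $Q$.

\begin{lemma}\label{l:spread}
Let $u\ne0$ be a linear functional, and let $I$ be an interval of length $\xi\omega(u)$. Then $\mu(u^{-1}(I))\le2\sqrt{d(\xi+\kappa)}$. Consequently, for every real $t$,
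\begin{equation}\label{deviation}
\E_{s\in S}|u(\bar s)-t|\ge2\omega(u)/K.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=Q\cap u^{-1}(I)$. The set $X+\kappa Q$ lies in $(1+\kappa)Q$, and $u$ maps it into an interval of length $(\xi+\kappa)\omega(u)$. Lemmas \ref{l:count} and \ref{l:slab}, with (\ref{volume}), give $|M(X)|\le4d(\xi+\kappa)|M(Q)|$. The first claim now follows from (\ref{sub}). Taking $\xi=1/(32d)$, we see that $|u(\bar s)-t|\ge\omega(u)/(64d)$ for at least half of the points of $S$. This implies (\ref{deviation}).
\end{proof}

Next we show that the chart linearizes all the characters which are nearly constant on $S$.

\begin{lemma}\label{l:linear}
Let $\gamma:M\to\T$ be a homomorphism with $q:=1-|\E_{s\in S}e(\gamma(s))|\le K^{-21}$. Then there is a linear functional $u$ on $V$ such that $\gamma(m)\equiv u(\bar m)\pmod1$ for all $m\in M$, and $\omega(u)\le K\sqrt q$.
\end{lemma}

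\begin{proof}
Choose $t\in\R$ with $\E_{s\in S}\cos2\pi(\gamma(s)-t)=1-q$. Since $1-\cos2\pi y\ge8\|y\|^2$, we have
\begin{equation}\label{variance}
\E_{s\in S}\|\gamma(s)-t\|^2\le q/8.
\end{equation}
Put $\rho=K^{-10}$ and call $m\in M$ \emph{good} if $\|\gamma(m)-t\|\le\rho$. By (\ref{variance}), at least $0.99|S|$ points of $S$ are good. Let $\beta$ be the proportion of good points in $M(Q)$.

\emph{Step 1: $\beta\ge0.95$.} Consider the group
\[
M'=\{(m,y)\in M\times\R:\ y\equiv\gamma(m)\!\!\pmod 1\}.
\]
It has rank $d+1$, and $(m,y)\mapsto(\bar m,y)$ identifies $M'\otimes\R$ with $V\times\R$. Each $m$ has exactly one lift in every half-open interval of length one. So the normalized volume on $V\times\R$ is the product of $\vol$ and Lebesgue measure.

Let $I=[t-\rho,t+\rho]$ and $S'=M'\cap(S\times I)$. With the map $(m,y)\mapsto g+\pi(m)$, the pair $(M',S')$ is a chart. Its convex hull lies in $Q\times I$, and $|M'(Q\times I)|=\beta|M(Q)|$. Therefore
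\begin{equation}\label{newweight}
w(M',S')\ge\frac{0.99^2}{K\beta}\,w,
\end{equation}
and maximality gives $\beta\ge1/(2K)$.

If $Q\times I$ had lattice width greater than $W=C_0(d+1)^3$, then Lemma \ref{l:count}(b), with $1/(d+1)$ in place of $\kappa$, would give
\[
\beta|M(Q)|\le e\cdot2\rho\vol Q\le12\rho|M(Q)|,
\]
which is false. So Lemma \ref{l:slice} applies to $(M',S')$. Together with (\ref{newweight}) and maximality it yields
\[
\beta\ge0.99^2(W+1)^{-\lambda}\ge0.99^2(2C_0\lambda^{-3})^{-\lambda}\ge0.95,
\]
because $\lambda$ is small.

\emph{Step 2: $\|\gamma(v)\|\le2\rho$ whenever $v\in M$ and $\|\bar v\|_Q\le1/K$.} Write $\bar v=(a-a')/K$ with $a,a'\in Q$, and put $X=(1-1/K)Q+a'/K$. Both $X$ and $X+\bar v$ lie in $Q$, and $|M(X)|\ge|M(Q)|/2$ by Lemma \ref{l:count}(b). By Step 1 there is $m\in M(X)$ such that both $m$ and $m+v$ are good. The claim follows.

\emph{Step 3: linearity.} By Step 2, the convex body $K^{-1}(Q-Q)\times[1/4,3/4]$ contains no point of the lattice of $M'$. By Lemma \ref{l:flat}, some nonzero homomorphism $M'\to\Z$ has width at most $K$ on this body. It has the form $(m,y)\mapsto ny-u_0(\bar m)$, where $u_0$ is linear and $n$, being its value at $(0,1)$, is an integer. The bound on the width gives $|n|\le2K$ and $\omega(u_0)\le K^2/2$.

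If $n=0$, then $u_0$ is a nonzero homomorphism $M\to\Z$, contradicting the lower bound on the lattice width of $Q$. So $n\ne0$, and we put $u=u_0/n$. The homomorphism $\chi(m)=\gamma(m)-u(\bar m)\in\T$ satisfies $n\chi=0$. If $\|\bar v\|_Q\le3\kappa$, then
\[
\|\chi(v)\|\le2\rho+3\kappa K^2<1/|n|,
\]
so $\chi(v)=0$. By Lemma \ref{l:count}(c), $\chi$ vanishes identically.

\emph{Step 4: the width of $u$.} We may assume that $u\ne0$. Suppose that $\omega(u)\ge1/4$. The values of $u$ at the good points of $S$ lie in at most $\omega(u)+2\le K^2$ intervals of length $2\rho\le8\rho\,\omega(u)$. Lemma \ref{l:spread} then gives $0.99\le6K^2\sqrt{d\rho}$, which is false. Hence $\omega(u)<1/4$. Since $S$ has a good point, we may change $t$ by an integer so that $\|\gamma(s)-t\|=|u(\bar s)-t|$ for all $s\in S$. Now (\ref{deviation}) and (\ref{variance}) give $\omega(u)\le K\sqrt q$.
\end{proof}

The last lemma says that $S$ is far from being in convex position.

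\begin{lemma}\label{l:bary}
For at least half of the points $x\in S$ there is a probability measure $\nu_x$ on $S$ such that
\[
K^{-3}\mu_S\le\nu_x\le e^{7L}\mu_S\qquad\text{and}\qquad\sum_{s\in S}\nu_x(s)\bar s=\bar x.
\]
\end{lemma}

\begin{proof}
If $d=0$, take $\nu_x=\mu_S$. Assume that $d\ge1$. Let $B\subseteq Q$ be the compact convex set of barycentres of probability measures $\nu\le e^{7L}\mu_S$, and let $b$ be the barycentre of $\mu_S$. We first show that
\begin{equation}\label{ball}
K^{-1}(Q-Q)\subseteq B-b.
\end{equation}
Let $u\ne0$ be linear. By (\ref{deviation}), the positive part of $u(\bar s)-u(b)$ has mean at least $\omega(u)/K$. So the event $u(\bar s)>u(b)$ has probability at least $1/K\ge e^{-7L}$. Conditioning $\mu_S$ on it, we get a point $y\in B$ with $u(y-b)\ge\omega(u)/K$. Comparison of support functions gives (\ref{ball}).

Put $B_t=b+t(B-b)$ and $\eta=K^{-3}$. If $\bar x\in B_{1-\eta}$, then $\bar x$ is the barycentre of $\eta\mu_S+(1-\eta)\nu$ for some probability measure $\nu\le e^{7L}\mu_S$. It therefore suffices to prove that $\mu(B_{1-\eta})\ge1/2$. Suppose that this fails.

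Take an Auerbach basis for $\|\cdot\|_Q$, that is, a basis of unit vectors whose coordinate functionals have norm one. In these coordinates $Q$ lies in a cube of side $1$. Put $\sigma=K^{-5}$ and partition the cube into
\[
\lceil d/\sigma\rceil^d\le K^{6d}\le e^{6L}
\]
boxes of diameter at most $\sigma$. The boxes $X$ with $\mu(X)<e^{-7L}$ have total measure at most $e^{-L}\le0.1$. Let $X_1,\dots,X_r$ be those of the remaining boxes which contain a point of $\bar S\setminus B_{1-\eta}$. Then $\sum\mu(X_i)\ge0.4$, and (\ref{sub}) and convexity give
\begin{equation}\label{lowershell}
\sum_i\frac{|M(X_i)|}{|M(Q)|}\ge\sum_i\mu(X_i)^{1+\lambda}\ge0.16\,e^{-6L\lambda}=0.16\,K^{-3/5}.
\end{equation}

On the other hand, each $X_i$ contains a point of $B$, namely the barycentre of $S\cap M(X_i)$, and also a point outside $B_{1-\eta}$. Every point of $X_i+\kappa(Q-b)$ is within distance $2\sigma$ of both of them. By (\ref{ball}), the ball of radius $2\sigma$ lies in $\eta(B-b)$. Hence
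\[
X_i+\kappa(Q-b)\subseteq B_{1+\eta}\setminus B_{1-2\eta}.
\]
Applying Lemma \ref{l:count}(a) to the union of the $X_i$, and then (\ref{volume}), we obtain
\[
\sum_i|M(X_i)|\le\big((1+\eta)^d-(1-2\eta)^d\big)\vol B\le12d\eta|M(Q)|\le K^{-2}|M(Q)|.
\]
This contradicts (\ref{lowershell}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:centred}]
The required subsets of $A$ are the images under $s\mapsto g+\pi(s)$ of $S$ and of the set of points given by Lemma \ref{l:bary}. For such a point $x$, let $\varphi$ be the distribution of $\pi(s-x)$, where $s$ has distribution $\nu_x$. Since $L\le L^2/\log K$, the bounds on $|T|$ and $\varphi$ follow from (\ref{size}) and Lemma \ref{l:bary}.

Suppose that $q:=1-|\wh\varphi(\gamma)|\le K^{-24}$. As $\nu_x\ge K^{-3}\mu_S$, we have
\[
1-|\E_{s\in S}e(\gamma(\pi(s)))|\le K^3q\le K^{-21}.
\]
Lemma \ref{l:linear} gives a linear functional $u$ representing $\gamma\circ\pi$, with $\omega(u)\le K^{5/2}\sqrt q\le K^{-9}$. Thus $\wh\varphi(\gamma)=\E e^{iY}$, where $Y=2\pi u(\bar s-\bar x)$ satisfies $|Y|\le2\pi\omega(u)$. By the choice of $\nu_x$ we have $\E Y=0$. Hence $\operatorname{Re}\wh\varphi(\gamma)\ge1/2$ and
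\[
|\arg\wh\varphi(\gamma)|\le2\,|\E(\sin Y-Y)|\le\tfrac13(2\pi\omega(u))^3\le K^9q^{3/2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We begin with a Bogolyubov-type lemma for centred measures. No relation between the measures is assumed, and yet the Bohr set in the conclusion is centred at zero.

\begin{lemma}\label{l:freeze}
Let $D\ge1$, $K\ge10D$ and $k\ge K^{30}$. Let $\varphi_1,\dots,\varphi_k$ be $K$-centred probability measures on $G$ with $\varphi_j\le e^D/N$. Then there are $J\subseteq\{1,\dots,k\}$ and $\Lambda\subseteq\wh G$, with $|J|\ge k-K^{28}$ and $|\Lambda|\le K$, such that:
\begin{enumerate}
\item[(a)] $|\wh\varphi_j(\gamma)|\ge1-K^{-26}$ for all $j\in J$ and $\gamma\in\Lambda$;
\item[(b)] the convolution $\Phi$ of the measures $\varphi_j$, $j\in J$, satisfies $\Phi(y)\ge1/(2N)$ whenever $\|\gamma(y)\|\le1/(20K)$ for all $\gamma\in\Lambda$.
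\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_j(\gamma)=1-|\wh\varphi_j(\gamma)|$. The number $\sqrt{2q_j(\gamma)}$ is the distance in $L^2(\varphi_j)$ from $e(\gamma(\cdot))$ to the constants of modulus one. Hence $\sqrt{q_j}$ is even and subadditive.

Let $R=D+5\le K$, and start with $J=\{1,\dots,k\}$ and $\Lambda=\emptyset$. As long as there is a character $\gamma\notin\Span\Lambda$ with $\sum_{j\in J}q_j(\gamma)\le R$, add it to $\Lambda$ and delete from $J$ all the indices with $q_j(\gamma)>K^{-26}$. Each step deletes at most $K^{27}$ indices and preserves (a).

After $r\le K$ steps we have $|J|\ge k-K^{28}\ge2$, and subadditivity gives
\begin{equation}\label{span}
q_j(\gamma)\le K^{-24}\qquad(j\in J,\ \gamma\in\Span\Lambda).
\end{equation}
By construction the $2^r$ subset sums of $\Lambda$ are distinct. So (\ref{parseval}) and (\ref{span}) give $2^r\le4e^D$, whence $r\le4D<K-1$. The process therefore stops after fewer than $K$ steps.

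For the final $J$ and $\Lambda$, put $\Gamma=\{\gamma:\sum_{j\in J}q_j(\gamma)\le R\}$, so that $\Gamma\subseteq\Span\Lambda$. If $\gamma\in\Gamma$, then by (\ref{span}) and the definition of a centred measure,
\[
\sum_{j\in J}|\arg\wh\varphi_j(\gamma)|\le K^9\cdot K^{-12}\sum_{j\in J}q_j(\gamma)\le K^{-2}.
\]
For $y$ as in (b) we also have $\|\gamma(y)\|\le1/20$. Thus $\wh\Phi(\gamma)e(-\gamma(y))$ has nonnegative real part for every $\gamma\in\Gamma$, and it equals $1$ for $\gamma=0$.

To estimate the other terms, fix distinct $a,b\in J$. By the Cauchy--Schwarz inequality and (\ref{parseval}),
\[
\sum_{\gamma\notin\Gamma}|\wh\Phi(\gamma)|\le e^{2-R}\sum_\gamma|\wh\varphi_a(\gamma)\wh\varphi_b(\gamma)|\le e^{2-R+D}=e^{-3}.
\]
Fourier inversion now gives $N\Phi(y)\ge1-e^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By decreasing $\eps$ and enlarging $C$, we may assume that $L$ exceeds a large absolute constant. Put
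\[
K=\min(k^{1/30},e^{c_1L}),\qquad D=\frac{20L^2}{\log K}\ll L+\frac{L^2}{\log k}.
\]
Then $K\ge C_1L^2$ and $K\ge10D$, so Theorem \ref{t:centred} and Lemma \ref{l:freeze} are both available. We delete elements in two stages.

First, for each $j$ apply Theorem \ref{t:centred} to $A_j$, set aside the resulting set $T$, and repeat with the rest of $A_j$ until fewer than $e^{-L}N=\eps N/2$ elements remain. Delete these remaining elements. Every other $x\in A_j$ has received a centred measure supported on $A_j-x$.

Altogether at most $ke^D$ sets $S$ occur in this process, each of size at least $e^{-D}N$. Let $\Omega$ be the set of characters $\gamma$ such that $|\wh\mu_S(\gamma)|\ge1/2$ for one of them. By (\ref{parseval}) we have $|\Omega|\le4ke^{2D}$.

The second stage will allow us to move the frozen variables. Divide $\T$ into $P=\lceil20K^{29}\rceil$ equal arcs. Each $\Lambda\subseteq\Omega$ with $|\Lambda|\le K$ partitions $G$ into at most $P^{|\Lambda|}$ cells, according to the arcs containing the values $\gamma(x)$, $\gamma\in\Lambda$. The total number of cells in all these partitions is at most
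\[
Z=(8ke^{2D}P)^K.
\]
Whenever a cell contains fewer than $\eps N/(2Z)$ elements of the original set $A_j$, delete these elements. This costs at most $\eps N/2$ elements of $A_j$. Let $A_j^\circ$ be the set of elements surviving both stages.

Now fix $x_j\in A_j^\circ$, let $\varphi_j$ be the measure attached to $x_j$, and take $J$ and $\Lambda$ from Lemma \ref{l:freeze}. Choose any $j\in J$. We have $\varphi_j\ge K^{-3}\mu_{S-x_j}$ for one of our sets $S$. So part (a) gives $|\wh\mu_S(\gamma)|\ge1-K^{-23}$ for all $\gamma\in\Lambda$, and therefore $\Lambda\subseteq\Omega$.

Let $f=k-|J|\le K^{28}$. For each $j\notin J$ choose $x_j'\in A_j$ in the same $\Lambda$-cell as $x_j$. There are at least $(\eps N/(2Z))^f$ such choices. For each of them, the element $y=\sum_{j\notin J}(x_j-x_j')$ satisfies
\[
\|\gamma(y)\|\le f/P\le1/(20K)\qquad(\gamma\in\Lambda).
\]
By part (b) and the bound $\varphi_j\le e^D/N$, there are at least $(2N)^{-1}(e^{-D}N)^{k-f}$ choices of $x_j'\in A_j$, $j\in J$, with $\sum_{j\in J}(x_j'-x_j)=y$. Each resulting tuple satisfies $\sum_jx_j'=\sum_jx_j$. The number of representations of $x_1+\dots+x_k$ is thus at least
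\[
\tfrac12\,e^{-kD}\Big(\frac{\eps}{2Z}\Big)^fN^{k-1}.
\]
Finally, $f\log(2Z/\eps)\ll K^{29}(K+\log k)\ll k$, and the theorem follows.
\end{proof}

For the corollaries we need Behrend's construction \cite{Behrend} with its dependence on $k$, so we recall it.

\begin{lemma}\label{l:behrend}
For $3\le k\le N$ there is a $k$-coloured sum-free set in $\Z/N\Z$ of size at least $N\exp(-O(\sqrt{\log k\,\log N}))$.
\end{lemma}

\begin{proof}
Put $d=\lceil\sqrt{\log N/\log k}\,\rceil$ and $m=\lfloor N^{1/d}/k\rfloor$. If $m=0$, then $N<k^d$ and a single tuple suffices. Otherwise, some sphere centred at the origin contains at least
\[
m^d/(dm^2)\ge N^{1-2/d}(2k)^{-d}/d
\]
points of $\{0,\dots,m-1\}^d$. Read these points as integers $y$ in base $km$, and take the tuples $(y,\dots,y,-(k-1)y)$. A sum of $k-1$ such integers involves no carries and is less than $N$. So a congruence $y_1+\dots+y_{k-1}\equiv(k-1)y_k\pmod N$ is an equality of vectors. By strict convexity all the $y_i$ coincide.
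\end{proof}

Note that in a $k$-coloured sum-free set of size $m$, distinct tuples have distinct $j$-th coordinates. If $A_j$ is the set of these coordinates, then (\ref{eq}) has exactly $m\le N$ solutions, and deleting one element from one of the sets destroys at most one of them.

\begin{proof}[Proof of Corollary \ref{c:delta}]
The upper bound on $\log(1/\delta)$ follows from Theorem \ref{t:main}, applied to the element $0$.

For the lower bound, first take $N=\lceil1/\eps\rceil-1$ and $A_j=\{0\}\subseteq\Z/N\Z$. No element may be deleted, so $\delta\le N^{1-k}$ and $\log(1/\delta)\gg kL$. This suffices unless $\log k\le c'L$, where $c'$ is a constant as small as we please.

In the remaining case take $N=\lceil\exp(c''L^2/\log k)\rceil$. If $c''$ and then $c'$ are chosen small enough, then $N\ge k$, and Lemma \ref{l:behrend} gives a $k$-coloured sum-free set of size at least $e^{-L/3}N>k\eps N$. Its solutions cannot all be destroyed. Hence $\delta\le N^{2-k}$, and $\log(1/\delta)\gg kL^2/\log k$.
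\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sumfree}]
Sharpness is Lemma \ref{l:behrend}. Suppose that a $k$-coloured sum-free set has size $\alpha N$. Put $\eps=\alpha/(2k)$, so that $L=\log(4k/\alpha)\le3\log N$ and $k\ge CL^{60}$. At least half of the tuples survive the deletions in Theorem \ref{t:main}. Since there are at most $N$ solutions,
\[
(k-2)\log N\ll k(L+L^2/\log k).
\]
As $k\le N$, this gives $\log(4k/\alpha)\gg\sqrt{\log k\,\log N}$. The assertion follows when $k\le N^{c'}$, for a small absolute constant $c'$.

If $k$ is larger, put $k'=\lfloor N^{c'}\rfloor$ and replace the last $k-k'+1$ coordinates of each tuple by their sum. The result is a $k'$-coloured sum-free set of the same size. By the case already proved, $\log(1/\alpha)\gg\log N\ge\sqrt{\log k\,\log N}$.
\end{proof}

\section{Positive definite functions and shorter equations}

Lemma \ref{l:freeze} freezes a number of variables which grows with $\log(1/\eps)$, so our proof does not reach fixed $k$. We finish with a property of a single set which would be enough for sum-free sets with a fixed, large number of colours.

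For $0\in B\subseteq G$, let $\vartheta(B)$ be the supremum of $\sum_sf(s)$ over real functions $f$ supported on $B$ with $f(0)=1$ and $\wh f\ge0$.

\begin{question}\label{q}
Is there $c>0$ such that, for large $N$, every $A\subseteq G$ with $|A|\ge N\exp(-(\log N)^c)$ contains a point $x$ with $\vartheta(A-x)\ge N^c$?
\end{question}

\begin{proposition}\label{p:theta}
Suppose that every $A\subseteq G$ with $|A|>m$ contains a point $x$ with $\vartheta(A-x)>N^{1/k}$. Then every $k$-coloured sum-free set in $G$ has size at most $km$.
\end{proposition}

\begin{proof}
Since $\vartheta$ is monotone, each coordinate set $A_j$ has at most $m$ points $x$ with $\vartheta(A_j-x)\le N^{1/k}$. If there are more than $km$ tuples, then one of them, say $(x_1,\dots,x_k)$, avoids all these points. Take admissible functions $f_j$ on $A_j-x_j$ with $\wh f_j(0)>N^{1/k}$. The sum-free property gives
\[
1=(f_1*\dots*f_k)(0)=\frac1N\sum_\gamma\prod_j\wh f_j(\gamma)\ge\frac1N\prod_j\wh f_j(0)>1,
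\]
a contradiction.
\end{proof}

A positive answer to Question \ref{q} would thus give the bound $kN\exp(-(\log N)^c)$ for every $k>1/c$. We do not know the answer.

Proposition \ref{p:theta} also has an unconditional consequence. If $x-s,x,x+s\in A$ and $s\ne0$, then the function $1_{\{0\}}+\frac12(1_{\{s\}}+1_{\{-s\}})$ shows that $\vartheta(A-x)\ge2$. Kelley and Meka \cite{KM} proved that subsets of $\{1,\dots,N\}$ without three-term progressions have size $O(N\exp(-(\log N)^{c}))$ for some $c>0$. Apply the proposition with $\lfloor\log_2N\rfloor+1$ colours, merging coordinates as above if there are more. It follows that $k$-coloured sum-free sets in $\Z/N\Z$ have size $O(N\exp(-(\log N)^{c'}))$, for some absolute $c'>0$, as soon as $k>\log_2N$.

\end{document}
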